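\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\newcommand\R{\mathbb R}
\newcommand\Sp{\mathbb S}
\newcommand\Rb{\mathcal R}
\newcommand\e{\varepsilon}
\newcommand\Om{\Omega}
\newcommand\la{\lambda}
\newcommand\pa{\partial}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The Robin function near a small hole]{Critical points of the Robin function near a small hole:\\ multiple eigenvalues, degenerate centres and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Om\subset\R^N$, $N\ge2$, be a smooth bounded domain, $P\in\Om$ and $\Om_\e=\Om\setminus\overline{B(P,\e)}$. Gladiali, Grossi, Luo and Yan counted the critical points of the Robin function of $\Om_\e$ near $P$ when $P$ is a regular point of the Robin function of $\Om$, or a non-degenerate critical point with simple positive eigenvalues. We study an arbitrary $P$. For simply connected planar domains we determine the number, location and non-degeneracy of these points in all cases. For $N\ge3$ we count the points generated by multiple and zero eigenvalues, under a Morse condition on a higher order term. In every dimension we prove that, for small $\e$, a hypersurface of critical points surrounds the hole only if $\Om$ is a ball centred at $P$. In the plane this is the only case with infinitely many critical points.
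\end{abstract}
\maketitle

\section{Introduction and main results}

Let $D\subset\R^N$, $N\ge2$, be a smooth bounded domain. Set $\Gamma(x)=|x|^{2-N}$ if $N\ge3$ and $\Gamma(x)=-\ln|x|$ if $N=2$. We write the Dirichlet Green function and the \emph{Robin function} of $D$ as
\[
G_D(x,y)=\Gamma(x-y)-H_D(x,y),\qquad \Rb_D(x)=H_D(x,x),
\]
where $H_D$ is harmonic in each variable. Other common normalizations differ from this one by a positive factor, which does not affect critical points.

Critical points of $\Rb_D$ are the places where solutions of many elliptic problems concentrate, and their non-degeneracy gives local uniqueness of such solutions (see \cite{bf,rey,gily}). In a convex domain there is only one critical point \cite{cf,ct}. It is non-degenerate, by \cite{cf} for $N=2$ and by recent work of Li, Liu and Ma for $N\ge3$ (see the account and the extensions in \cite{lw}). Non-degeneracy also holds in generic domains \cite{mp}. Exact counts in non-convex domains are rare.

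We consider a smooth bounded domain $\Om$ with a small hole,
\[
\Om_\e=\Om\setminus\overline{B(P,\e)},\qquad P\in\Om .
\]
Gladiali, Grossi, Luo and Yan \cite[Theorems 1.1 and 1.8]{ggly} proved the following for small $\e$.
\begin{itemize}
\item[(A)] If $\nabla\Rb_\Om(P)\ne0$, then $\Rb_{\Om_\e}$ has exactly one critical point near $P$, and it is non-degenerate.
\item[(B)] If $P$ is a non-degenerate critical point of $\Rb_\Om$, and the Hessian at $P$ has $m$ positive eigenvalues, \emph{all simple}, then there are exactly $2m$ critical points near $P$, all non-degenerate.
\end{itemize}
They leave multiple eigenvalues open \cite[Remarks 1.12 and 5.6]{ggly}, apart from the lower bound $2N$ for convex domains symmetric in all coordinate hyperplanes \cite[Theorem 5.7]{ggly}. They do not treat degenerate $P$. The analogue of (B) for the Kirchhoff--Routh function in \cite{ggly2} also requires simple eigenvalues. Some restriction is needed, since a concentric annulus has a sphere of critical points.

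Our first result makes no assumption on $\Om$ or $P$. It shows that the annulus is the only example of its kind.

\begin{teo}\label{T1}
Let $N\ge2$. There are $r_0>0$ and $n(\Om,P)\in\{1,2,\dots\}\cup\{\infty\}$ such that the set
\[
Z_\e=\big\{x\in\Om_\e:\ |x-P|\le r_0,\ \nabla\Rb_{\Om_\e}(x)=0\big\}
\]
has exactly $n(\Om,P)$ elements for all small $\e$, and shrinks to $P$ as $\e\to0$. We have $n(\Om,P)=1$ if and only if $\nabla\Rb_\Om(P)\ne0$. If $\Om$ is not a ball centred at $P$, then for all small $\e$:
\begin{itemize}
\item[(i)] the analytic set $Z_\e$ has dimension at most $N-2$;
\item[(ii)] if $N=2$, then $\Rb_{\Om_\e}$ has finitely many critical points in the whole of $\Om_\e$.
\end{itemize}
\end{teo}

For simply connected planar domains we compute $n(\Om,P)$ in every case.

\begin{teo}\label{T2}
Let $\Om\subset\R^2$ be simply connected and not a disc centred at $P$. Write the conformal map $f$ of the unit disc onto $\Om$ with $f(0)=P$, $f'(0)>0$ as
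\[
f(w)=P+f'(0)\big(w+b\,w^{k+1}+\cdots\big),\qquad b\ne0,\quad k\ge1 .
\]
Let $\iota$ be the index of $\nabla\Rb_\Om$ at $P$, with $\iota=0$ if $P$ is not critical. Then
\begin{equation}\label{count}
n(\Om,P)=2k-1+\iota .
\end{equation}
For small $\e$ all points of $Z_\e$ are non-degenerate: $k$ are saddles and $k-1+\iota$ are local minima. Explicitly,
\[
n(\Om,P)=\begin{cases}
1&\text{if }k=1,\\
2&\text{if }k=2,\ |b|>1/3,\\
3+\iota\in\{2,3,4\}&\text{if }k=2,\ |b|=1/3,\\
4&\text{if }k=2,\ |b|<1/3,\\
2k&\text{if }k\ge3.
\end{cases}
\]
If $k\ge3$, the points are $f(w_\e)$, where $|w_\e|^2\sim\frac{\ln|\ln\e|}{2|\ln\e|}$ and $\arg w_\e$ tends to one of the $2k$ zeros of $\operatorname{Im}(be^{ik\theta})$.
\end{teo}

The case $k=1$ is (A), and the case $k=2$, $|b|\neq1/3$ is (B). When $k=2$, $|b|=1/3$ the point $P$ is degenerate, and when $k\ge3$ the Hessian has a double eigenvalue.

\begin{cor}\label{Cconv}
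If $\Om\subset\R^2$ is convex and is not a disc centred at $P$, then for small $\e$ the function $\Rb_{\Om_\e}$ has exactly $2k$ critical points in $\Om_\e$. They are $k$ non-degenerate minima and $k$ non-degenerate saddles.
\end{cor}

\begin{rem}
The proof of \cite[Theorem 1.15]{ggly} uses only the number and the non-degeneracy of the critical points. With Corollary \ref{Cconv} it gives, for fixed small $\e$ and large $p$, exactly $2k$ positive single-peak solutions of $-\Delta u=u^p$ in $\Om_\e$, $u=0$ on $\pa\Om_\e$. No condition on the eigenvalues is needed.
\end{rem}

Theorem \ref{T2} comes from a result for planar domains of any connectivity. Near $P$ there is a holomorphic coordinate $w=re^{i\theta}$ with $r=e^{-G_\Om(\cdot,P)}$. Suppose that $\Om$ is not a disc centred at $P$. We will see that $\pa_\theta\Rb_\Om\not\equiv0$. For small $r>0$ the zero set of $\pa_\theta\Rb_\Om$ then consists of finitely many arcs $\theta=\theta_i(r)$, which we call \emph{branches}. The \emph{multiplicity} $m_i$ of a branch is the order of $\theta_i(r)$ as a zero of $\pa_\theta\Rb_\Om(r,\cdot)$. A branch is \emph{ascending} if
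\[
\Rb_\Om(r,\theta_i(r))-\Rb_\Om(P)\sim c_ir^{p_i}\quad\text{with }c_i,p_i>0 .
\]

\begin{teo}\label{T3}
Let $\Om\subset\R^2$ not be a disc centred at $P$. For small $\e$, each point of $Z_\e$ is attached to one ascending branch, in the sense that
\begin{equation}\label{loc2}
r^{p_i}\sim\frac{2\ln|\ln\e|}{c_ip_i^2|\ln\e|},\qquad \theta=\theta_i(r)+O(\e^\gamma)\quad\text{for some }\gamma>0 .
\end{equation}
An ascending branch carries at most $m_i$ points, and at least one if $m_i$ is odd. If $m_i=1$, its only point is non-degenerate. It is a minimum if $\pa_\theta^2\Rb_\Om>0$ on the branch, and a saddle if $\pa_\theta^2\Rb_\Om<0$. In particular $n(\Om,P)\le2k$, where $k$ is the degree of the first non-radial term in the Taylor series of $\Rb_\Om$ in the coordinate $w$.
\end{teo}

Now let $N\ge3$ and $\nabla\Rb_\Om(P)=0$. Expand in homogeneous polynomials,
\[
\Rb_\Om(P+x)=\Rb_\Om(P)+\tfrac12Ax\cdot x+R_3(x)+R_4(x)+\cdots .
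\]
Since $\Delta\Rb_\Om>0$, the matrix $A$ has a positive eigenvalue. For an eigenvalue $\la$, let $X_\la$ be the eigenspace and $S_\la$ its unit sphere. Let $i_\la$ be the number of eigenvalues smaller than $\la$, counted with multiplicity. If $A$ is singular, set
\[
R^0(y)=\Rb_\Om(P+y+z(y))-\Rb_\Om(P)\quad\text{for small }y\in X_0,
\]
where $z(y)$ is the critical point near $0$ of the function $z\mapsto\Rb_\Om(P+y+z)$ on $X_0^\perp$.

\begin{teo}\label{T4}
Let $N\ge3$ and $\nabla\Rb_\Om(P)=0$. For small $\e$, the set $Z_\e$ is the disjoint union of sets $Z_\e^\la$, one for each eigenvalue $\la\ge0$ of $A$, with the following properties.

\smallskip\noindent
{\rm(a)} Let $\la>0$ and $t=\e^{1/(2N-2)}$. There is a real analytic function $\Psi_\la(t,\theta)=\sum_{j\ge0}\psi_j(\theta)t^j$ on $(-t_0,t_0)\times S_\la$ such that the points $x$ of $Z_\e^\la$ correspond bijectively to the critical points $\theta$ of $\Psi_\la(t,\cdot)$, with
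\begin{equation}\label{rho}
x=P+\rho\,(\theta+o(1)),\qquad \rho=\big(2(N-2)\e^{N-2}/\la\big)^{\frac1{2N-2}} .
\end{equation}
The correspondence preserves the nullity and raises the Morse index by $i_\la$. We have $\sharp Z_\e^\la\ge2$, with equality if $\la$ is simple. If $\Om$ is symmetric about the point $P$, then $\sharp Z_\e^\la\ge2\dim X_\la$.

\smallskip\noindent
{\rm(b)} If all the $\psi_j$ are constant, then $Z_\e^\la$ is diffeomorphic to $S_\la$. Otherwise let $\psi$ be the first non-constant one. If $\psi$ is a Morse function, then
\[
\sharp Z_\e^\la=\sharp\{\text{critical points of $\psi$ on }S_\la\},
\]
and all points of $Z^\la_\e$ are non-degenerate. Up to a positive factor and an additive constant, $\psi=R_3|_{S_\la}$ whenever this restriction is not zero. If $R_3\equiv0$, the same holds for $R_4|_{S_\la}$ whenever it is not constant.

\smallskip\noindent
{\rm(c)} Let $A$ be singular. If $R^0\equiv0$, then $Z_\e^0=\emptyset$. Otherwise let $Q$ be the lowest order term of $R^0$, of degree $\ell\ge3$. Assume that $\nabla Q$ does not vanish on $S_0$, and that the critical points $\theta$ of $Q|_{S_0}$ with $Q(\theta)>0$ are non-degenerate. (Both conditions are automatic if $\dim X_0=1$.) Then $Z_\e^0$ consists of one non-degenerate point for each such $\theta$, namely
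\[
x=P+\Big(\frac{2(N-2)\e^{N-2}}{\ell\,Q(\theta)}\Big)^{\frac1{2N+\ell-4}}(\theta+o(1)).
\]
\end{teo}

The next theorem shows that every cubic form occurs, so the Hessian alone cannot determine the count.

\begin{teo}\label{T5}
Let $N\ge3$, let $A_0$ be a symmetric matrix and let $C$ be a cubic form. There are a smooth bounded domain $\Om$, a critical point $P$ of $\Rb_\Om$ and $\alpha,\beta>0$ such that $A=\alpha I+\beta A_0$ is positive definite and $R_3=\beta C$.

In particular, for any prescribed multiplicities, $n(\Om,P)$ can equal twice the number of distinct eigenvalues. With $A=\alpha I$, both $n(\Om,P)=2$ and $n(\Om,P)=2^{N+1}-2$ occur.
\end{teo}

Thus the lower bound $2$ in Theorem \ref{T4}(a) is sharp for every multiplicity. For multiple eigenvalues, the number $2m$ in (B) is neither a lower nor an upper bound.

\begin{rem}
Some questions remain open. For $N\ge3$ we do not know whether $n(\Om,P)=\infty$ forces $\Om$ to be invariant under a one-parameter group of rotations about $P$; we prove this only when $Z_\e$ has dimension $N-1$. When the Morse conditions in Theorem \ref{T4} fail, we give no closed formula for $n(\Om,P)$. For multiply connected planar domains, the count is exact when the ascending branches are simple, and otherwise we have only the bounds of Theorem \ref{T3}.
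\end{rem}

\begin{rem}
The proofs start from an exact formula whose leading part is $\Rb_\Om+\mu_\e G_\Om(\cdot,P)^2$. This leading part is classical (see \cite{oz,bf}), and uniform expansions are given in \cite{mm,ggly}. Analytic dependence on the size of a hole through layer potentials is the idea of the functional analytic approach of Lanza de Cristoforis; see \cite{ablm} for its use with capacities. The limit functions in Section \ref{s5} and the sorting by eigenvalues follow \cite{ggly}.

In the plane the remainder is smaller than every power of $\mu_\e$. The critical points therefore follow the curves where the level lines of $\Rb_\Om$ and $G_\Om(\cdot,P)$ are tangent. For simply connected $\Om$ these are the curves $\operatorname{Im}(wf''/f')=0$, which come from Gakhov's equation for the critical points of the conformal radius. For $N\ge3$, rigidity is proved by continuing a critical hypersurface analytically in $\e$ until the hole touches $\pa\Om$.
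\end{rem}

Section \ref{s2} contains the exact formula, and Section \ref{s3} locates the critical points. Sections \ref{s4} and \ref{s5} treat the cases $N=2$ and $N\ge3$. Theorem \ref{T1} is completed in Section \ref{s6}, and the examples are built in Section \ref{s7}. The Appendix collects three general facts on Robin functions.

\section{Uniform estimates on the Robin function}\label{s2}

From now on $P=0$. We write $G,H,\Rb$ for the functions of $\Om$, and set
\[
\Rb_\e=\Rb_{\Om_\e},\qquad g=G(\cdot,0),\qquad B_\e=B(0,\e),\qquad d=\dist(0,\pa\Om).
\]
Let $\Sp$ be the unit sphere with its normalized measure. Except in Section \ref{s4}, we write $x=r\theta$ with $\theta\in\Sp$, and $s=\e/r$. We denote by $\Gamma(r)$ the value of $\Gamma$ on $|x|=r$.

\begin{prop}\label{Pex}
The function $(\e,x)\mapsto\Rb_\e(x)$ is real analytic for $0<\e<d$, $x\in\Om_\e$. There are $r_1>0$, a function $a_0(\e)$ analytic near $[-r_1,r_1]$, and functions $a_1,a_2$ of $(r,\theta,s)$ analytic near $[-r_1,r_1]\times\Sp\times[-\frac12,\frac12]$, such that for $2\e\le r\le r_1$
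\begin{equation}\label{exact}
\Rb_\e=\Rb+\mu\big(g+\e^Nr^{1-N}a_2\big)^2+\e^Nr^{2-2N}a_1,\qquad
\mu=\mu_\e=\frac1{\Gamma(\e)-\Rb(0)-\e^Na_0(\e)} .
\end{equation}
\end{prop}

\begin{proof}
For $0<\e<d$ let $V_\e:H^{-1/2}(\Sp)\to H^{1/2}(\Sp)$ be the operator with kernel $G(\e\xi,\e\xi')$. It is a compact perturbation of a multiple of the classical single layer operator, so it is Fredholm of index zero. If $V_\e\varphi=0$, the Green potential of $\varphi$ vanishes on $\pa B_\e\cup\pa\Om$, hence everywhere, and $\varphi=0$. So $V_\e$ is invertible.

Put $u_x(\xi)=G(x,\e\xi)$. The function $y\mapsto\langle V_\e^{-1}u_x,u_y\rangle$ is harmonic in $\Om_\e$ and equals $G(x,y)$ on $\pa\Om_\e$. Therefore
\begin{equation}\label{quad}
\Rb_\e(x)=\Rb(x)+\langle V_\e^{-1}u_x,u_x\rangle .
\end{equation}
Since $H$ is analytic on $\Om\times\Om$, both $V_\e$ and $u_x$ depend analytically on $(\e,x)$. This proves the first claim.

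Split functions on $\Sp$ into constants and functions of mean zero. By the mean value property,
\[
V_\e=\begin{pmatrix}\Gamma(\e)-\Rb(0)&-h^*\\-h&\e^{2-N}(V'-\e^{N-2}H'_\e)\end{pmatrix},\qquad u_x=g(x)+v,
\]
where $h(\xi)=H(\e\xi,0)-H(0,0)$ and $v(\xi)=G(x,\e\xi)-G(x,0)$ have mean zero. Here $V'$ and $H'_\e$ are the compressions to mean zero functions of the operators with kernels $\Gamma(\xi-\xi')$ and $H(\e\xi,\e\xi')$.

The operator $V'$ multiplies spherical harmonics of degree $l\ge1$ by $\frac{N-2}{2l+N-2}$ if $N\ge3$, and by $\frac1{2l}$ if $N=2$. It is therefore invertible. Since $H'_0=0$, the inverse $M=(V'-\e^{N-2}H'_\e)^{-1}$ is analytic near $\e=0$. The Schur complement formula gives
\begin{equation}\label{schur}
\langle V_\e^{-1}u_x,u_x\rangle=\frac{\big(g+\e^{N-2}\langle Mh,v\rangle\big)^2}{\Gamma(\e)-\Rb(0)-\e^{N-2}\langle Mh,h\rangle}+\e^{N-2}\langle Mv,v\rangle .
\end{equation}
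Now $h/\e$ is analytic in $\e=rs$. Moreover
\[
v=r^{2-N}\big[\Gamma(\theta-s\xi)-\Gamma(\theta)\big]-\big[H(r\theta,rs\xi)-H(r\theta,0)\big]
\]
is $r^{2-N}s$ times an $H^{1/2}(\Sp)$-valued analytic function of $(r,\theta,s)$, for $r$ small and $|s|<1$. Substituting in \eqref{schur} gives \eqref{exact}.
\end{proof}

Note that $\mu\sim\e^{N-2}$ if $N\ge3$ and $\mu\sim1/|\ln\e|$ if $N=2$. Define $E_\e$ by
\begin{equation}\label{defE}
\Rb_\e=\Rb+\mu g^2+E_\e .
\end{equation}

\begin{cor}\label{CE}
For every $j\ge0$ and small $\e$,
\begin{equation}\label{estE}
|\nabla^jE_\e|\le C_j\,\e^Nr^{2-2N-j}\qquad\text{for }2\e\le r\le r_1,
\end{equation}
and $\nabla^jE_\e=O(\e^N)$ on compact subsets of $\Om\setminus\{0\}$. Moreover $\pa_\e\Rb_\e/\pa_\e\mu\to g^2$ locally uniformly in $\overline B_{r_1}\setminus\{0\}$.
\end{cor}

\begin{proof}
Estimate \eqref{estE} follows from \eqref{exact}, because $\mu|\nabla^jg|\le C_jr^{-j}$ for $r\ge2\e$. On compact subsets of $\Om\setminus\{0\}$ we use \eqref{schur}, where $v=O(\e)$ with all its $x$-derivatives. Finally, for $r$ bounded below, \eqref{exact} gives $\pa_\e E_\e=O(\e^{N-1})+O(\e^N\pa_\e\mu)$, while $\pa_\e\mu$ is comparable to $\mu^2\e^{1-N}$.
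\end{proof}

\section{Location of the critical points near the hole}\label{s3}

We decrease $r_1$ so that $g\ge\frac12\Gamma\ge\frac12$ and $|\nabla g|\ge\frac12r^{1-N}$ in $\overline B_{r_1}\setminus\{0\}$.

\begin{lem}\label{Lfar}
There is $c>0$ such that, for small $\e$, every critical point of $\Rb_\e$ in $\overline B_{r_1}$ satisfies $|x|^{2N-3}\ge c\mu$. In particular $\e/|x|\to0$ at these points.
\end{lem}

\begin{proof}
Fix $L>2$. By Lemma \ref{A2} there are no critical points with $|x|\le(1+\delta_N)\e$. The domain $\e^{-1}\Om_\e$ lies between $\{1<|y|<d/\e\}$ and $\{|y|>1\}$. By comparison, the regular part of its Green function converges locally uniformly to that of $\{|y|>1\}$. The derivatives converge too, by harmonicity. So
\begin{equation}\label{ext}
\Rb_{\e^{-1}\Om_\e}(y)\to\Gamma(|y|^2-1)\qquad\text{in }C^1_{\rm loc}(\{|y|>1\}).
\end{equation}
The limit has no critical points. Hence for small $\e$ there are none with $|x|\le L\e$.

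For $L\e\le r\le r_1$ we have $|\nabla(\mu g^2)|\ge\frac12\mu\Gamma(r)r^{1-N}$. By \eqref{estE},
\[
\frac{|\nabla E_\e|}{|\nabla(\mu g^2)|}\le Cs^2(1+|\ln s|).
\]
(For $N=2$, use $|\ln\e|=|\ln r|+|\ln s|$.) The right side is at most $\frac12$ if $L$ is large. At a critical point we then get $C\ge|\nabla\Rb|\ge\frac14\mu\Gamma(r)r^{1-N}\ge\frac14\mu r^{3-2N}$.
\end{proof}

The next proposition does not require $0$ to be an isolated critical point of $\Rb$. We use two standard properties of the o-minimal structure $\R_{\rm an,exp}$, generated by the restricted analytic functions and the exponential \cite{dm}. Definable sets have finite $C^1$ cell decompositions, and definable functions of one variable have one-sided limits in $[-\infty,\infty]$.

\begin{prop}\label{Pshr}
There is $r_0\in(0,r_1]$ such that $Z_\e$ shrinks to $0$ as $\e\to0$, and $\sharp Z_\e$ does not depend on small $\e$.
\end{prop}

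\begin{proof}
By \eqref{exact}, the set
\[
\{(\e,x):0<\e<\e_0,\ 2\e\le|x|\le r_1,\ \nabla\Rb_\e(x)=0\}
\]
is definable. By Lemma \ref{Lfar} it contains all critical points in $\overline B_{r_1}$. After decreasing $\e_0$, it is a disjoint union of finitely many $C^1$ cells $C_i$. Each cell projects submersively onto $(0,\e_0)$, with connected fibres of a fixed dimension.

On the fibre of $C_i$ over $\e$, the function $\Rb_\e$ has a constant value $c_i(\e)$. Differentiating along a $C^1$ section of $C_i$ through a given point, we get
\[
c_i'(\e)=\pa_\e\Rb_\e(x)\qquad\text{for every }(\e,x)\in C_i .
\]
The definable function $c_i'/\pa_\e\mu$ has a limit $l_i\in[-\infty,\infty]$ as $\e\to0$. If $(\e_j,x_j)\in C_i$ tends to $(0,x_0)$ with $x_0\ne0$, then $g(x_0)^2=l_i$ by Corollary \ref{CE}.

Choose $r_0$ so that $g^2$ exceeds every finite $l_i$ in $\overline B_{r_0}\setminus\{0\}$. Then $Z_\e$ shrinks to $0$. A cell decomposition of the part $|x|\le r_0$ shows that $\sharp Z_\e$ is constant for small $\e$.
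\end{proof}

\section{The case $N=2$. Proof of Theorems \ref{T2} and \ref{T3}}\label{s4}

Identify $\R^2$ with $\mathbb C$. Let $\chi$ be holomorphic near $0$, with $\operatorname{Re}\chi=H(\cdot,0)$ and $\chi(0)$ real. Then $w=xe^{\chi(x)}$ is a local coordinate with $|w|=e^{-g}$. In this section $w=re^{i\theta}$ and $T=\pa_\theta\Rb$. Near $0$, the function $T$ has the same zeros as
\[
J=\det(\nabla g,\nabla\Rb),
\]
which is analytic in $\Om\setminus\{0\}$. If $\Om$ is simply connected, then $w=f^{-1}(x)$, and conformal invariance of $G$ gives
\begin{equation}\label{sc}
\Rb(f(w))=-\ln(1-|w|^2)-\ln|f'(w)|,\qquad T=\operatorname{Im}\frac{wf''(w)}{f'(w)} .
\end{equation}

\begin{lem}\label{LJ}
If $J\equiv0$, then $\Om$ is a disc centred at $0$.
\end{lem}

\begin{proof}
Suppose that $\Om$ is multiply connected. Then $g$ has a critical point $x_0$ (see for example \cite{gs}). Near $x_0$, the level set of the harmonic function $g$ consists of $m\ge2$ analytic arcs crossing at equal angles $\pi/m$. Let $e_1,\dots,e_m$ be their unit tangents.

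Since $J\equiv0$, the function $\Rb$ is constant on each arc. Hence $\nabla\Rb(x_0)=0$ and $\nabla^2\Rb(x_0)e_j\cdot e_j=0$ for all $j$. As $\sum_je_j\otimes e_j=\frac m2I$, we get $\Delta\Rb(x_0)=0$, which contradicts Lemma \ref{A1}.

So $\Om$ is simply connected. By \eqref{sc}, the holomorphic function $wf''/f'$ is real, hence zero, and $f$ is affine.
\end{proof}

For the rest of this section $\Om$ is not a disc centred at $0$. Then $T=r^kT_1(r,\theta)$, where $T_1$ is analytic and $T_1(0,\cdot)$ is a non-zero trigonometric polynomial of degree at most $k$. By the Weierstrass preparation theorem and Puiseux's theorem, near each zero of $T_1(0,\cdot)$ we can write $T_1$ as a non-vanishing function times $\prod_l(\theta-\vartheta_l(r))$. The $\vartheta_l$ are convergent power series in $r^{1/q}$, for some integer $q$.

The real series are the branches $\theta_i$, and $\sum m_i\le2k$. The imaginary parts of the other series, and the distances between distinct branches, are bounded below by a power of $r$. Hence for some $\nu\ge1$ and small $r$,
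\begin{equation}\label{loj}
|T(r,\theta)|\ge c\,r^\nu\min_i|\theta-\theta_i(r)|^\nu ,
\end{equation}
where angles are compared modulo $2\pi$.

\begin{proof}[Proof of Theorem \ref{T3}]
By \eqref{defE}, $\Rb_\e=\Rb+\mu\ln^2r+E_\e$. In the region $r\ge c\mu$, which contains $Z_\e$, estimate \eqref{estE} shows that all $(r,\theta)$-derivatives of $E_\e$ up to any fixed order are $O(\e)$. Note that $\e$ is smaller than every power of $\mu$.

\smallskip\noindent\emph{Step 1: necessary conditions.}
At a point of $Z_\e$ we have
\[
T=O(\e),\qquad r\pa_r\Rb=2\mu|\ln r|+O(\e).
\]
By \eqref{loj}, $\theta=\theta_i(r)+O(\e^\gamma)$ for exactly one $i$, with $\gamma=1/(2\nu)$. Let $\alpha_i(r)=\Rb(r,\theta_i(r))-\Rb(0)$, which is a power series in $r^{1/q}$. Since $T=0$ on the branch, $\alpha_i'(r)=\pa_r\Rb(r,\theta_i(r))$. Therefore
\[
r\alpha_i'(r)=2\mu|\ln r|(1+o(1))>0,
\]
and the branch is ascending.

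Drop the index from $c_i,p_i,m_i$, and let $\rho\in(0,1)$ solve $cp\rho^p=2\mu|\ln\rho|$. Then $(r/\rho)^p=(1+o(1))\ln r/\ln\rho$, which forces $r/\rho\to1$. Since $p|\ln\rho|\sim\ln|\ln\e|$, this gives \eqref{loc2}.

\smallskip\noindent\emph{Step 2: counting.}
Fix an ascending branch and write $T(r,\theta_i(r)+\phi)=\phi^mB(r,\phi)$. The function $B$ is analytic in $(r^{1/q},\phi)$, and $B(r,0)\sim\beta r^a$ with $\beta\ne0$. Take $K>\max\{a,p\}$, and introduce coordinates $(\sigma,\tau)\in[\frac12,2]\times[-1,1]$ by
\[
r=\rho\sigma,\qquad\theta=\theta_i(r)+\rho^K\tau .
\]
For large $K$ the boxes of different branches are disjoint. By Step 1, the critical points attached to our branch lie in its box. The number $\e$ is smaller than every power of $\rho$, and $\Rb-\Rb(0)-\alpha_i(r)=O(\rho^K)$ with all derivatives in $(\sigma,\tau)$. Hence, in $C^m$ on the box,
\[
\rho^{-p}\pa_\sigma\Rb_\e\to cp\,(\sigma^{p-1}-\sigma^{-1}),\qquad
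\rho^{-a-K(m+1)}\pa_\tau\Rb_\e\to\beta\sigma^a\tau^m .
\]
The first limit vanishes only at $\sigma=1$, where its derivative is positive. So $\{\pa_\sigma\Rb_\e=0\}$ is a graph $\sigma=\sigma_\e(\tau)$, with $\sigma_\e\to1$ in $C^m$. On this graph the second expression tends to $\beta\tau^m$ in $C^m[-1,1]$. By Rolle's theorem it has at most $m$ zeros, and it has at least one if $m$ is odd.

If $m=1$, the zero is simple. At this point $\pa_\sigma^2\Rb_\e>0$, and the Schur complement of this entry in the Hessian has the sign of $\beta$. The point is a non-degenerate minimum if $\beta>0$ and a non-degenerate saddle if $\beta<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The critical points of $\Rb$ are isolated by Lemma \ref{A3}, so $\iota$ is defined. With $a=(k+1)b$, formula \eqref{sc} gives
\begin{equation}\label{Rsc}
\Rb-\Rb(0)=-\ln(1-r^2)-\operatorname{Re}(aw^k)+O(r^{k+1}),\qquad T=k\operatorname{Im}(aw^k)+O(r^{k+1}).
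\end{equation}
So there are $2k$ branches, all simple, tangent to the rays where $aw^k$ is real. By Theorem \ref{T3}, $Z_\e$ consists of non-degenerate minima and saddles. We have $\pa_\theta^2\Rb<0$ exactly on the $k$ branches where $\operatorname{Re}(aw^k)<0$, and these are ascending by \eqref{Rsc}. Thus there are $k$ saddles.

On a small fixed circle around $0$ the winding number of $\nabla\Rb_\e$ is $\iota$. On $|x|=2\e$ it is $1$, by \eqref{ext}. Hence the number of minima is $k+\iota-1$, which proves \eqref{count}.

By \eqref{Rsc}, the origin is a regular point if $k=1$. It is a non-degenerate saddle if $k=2$, $|a|>1$. It is a non-degenerate minimum if $k=2$, $|a|<1$, or if $k\ge3$. When $k=2$ there are four branches, so $2\le n(\Om,0)\le4$. When $k\ge3$ every branch is ascending with $c_i=1$, $p_i=2$, and \eqref{loc2} gives the location.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cconv}]
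By \cite{cf}, $\Rb$ has a single critical point, a non-degenerate minimum. There are no critical points near $\pa\Om$ by Lemma \ref{A2}, and $\Rb_\e\to\Rb$ in $C^2_{\rm loc}(\Om\setminus\{0\})$. If $k\ge2$, the minimum is $0$ and $\iota=1$, so Theorem \ref{T2} accounts for all critical points. If $k=1$, there is one saddle near $0$ and one minimum near the minimum of $\Rb$.
\end{proof}

\begin{prop}\label{Pfin}
For small $\e$, $\Rb_\e$ has finitely many critical points in $\Om_\e$.
\end{prop}

\begin{proof}
Otherwise Lemma \ref{A3} gives closed curves $\Sigma_j$ of critical points of $\Rb_{\e_j}$, with $\e_j\to0$. They avoid $\overline B_{r_0}$ because $Z_\e$ is finite, and they stay away from $\pa\Om$ by Lemma \ref{A2}. Each encloses $B_{r_0}$ or a bounded component of $\R^2\setminus\Om$, so their diameters are bounded below.

A subsequence converges in the Hausdorff sense to an infinite continuum $\Sigma_0\subset\Om\setminus\{0\}$ of critical points of $\Rb$. By Lemma \ref{A3}, $\Sigma_0$ lies on an analytic curve $\Sigma$ where $\nabla\Rb=0$, and hence $J=0$. Since $J\not\equiv0$, all but finitely many points $x_0\in\Sigma_0$ satisfy $\nabla g(x_0)\ne0$ and $|J|\ge c\dist(\cdot,\Sigma)^m$ near $x_0$, for some $m$.

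Fix such an $x_0$ and points $x_j\in\Sigma_j$ tending to it. By Corollary \ref{CE},
\[
\nabla\Rb(x_j)=-2\mu_{\e_j}\,g\nabla g(x_j)+O(\e_j^2).
\]
This gives $|\nabla\Rb(x_j)|\ge c\mu_{\e_j}$. It also gives $J(x_j)=O(\e_j^2)$, and so $|\nabla\Rb(x_j)|\le C\dist(x_j,\Sigma)=O(\e_j^{2/m})$. The two bounds are incompatible.
\end{proof}

\section{The case $N\ge3$. Proof of Theorem \ref{T4}}\label{s5}

Let $N\ge3$ and $\nabla\Rb(0)=0$. By the symmetry of $H$, we have $H(x,0)=\Rb(0)+O(r^2)$. Formula \eqref{exact} reads
\begin{equation}\label{W}
W:=\Rb_\e-\Rb=\mu\,r^{4-2N}\Phi(r,\theta,s),
\end{equation}
where the function
\[
\Phi=\big(1-r^{N-2}H(r\theta,0)+r^{N-1}s^Na_2\big)^2+s^2a_1\e^{N-2}/\mu
\]
is analytic in $(r,\theta,s)$, and
\begin{equation}\label{Phi}
\Phi=\big(1-\Rb(0)r^{N-2}\big)^2+O(r^N+s^2).
\end{equation}
In particular, as $r+s\to0$,
\begin{equation}\label{W2}
\nabla^j\big(W-\mu|x|^{4-2N}\big)=o\big(\mu|x|^{4-2N-j}\big),\qquad j=0,1,2 .
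\end{equation}

We begin with the necessary condition. Put $\Lambda(x)=2(N-2)\mu|x|^{2-2N}$. On $Z_\e$ we have $r+s\to0$, by Section \ref{s3}. So $\nabla\Rb_\e(x)=0$ becomes
\begin{equation}\label{nec}
A\theta+O(r)=\Lambda(x)\big(\theta+o(1)\big).
\end{equation}
Hence, uniformly on $Z_\e$, the value $\Lambda(x)$ is within $o(1)$ of an eigenvalue $\la\ge0$ of $A$, and $\dist(\theta,S_\la)=o(1)$. This defines the partition of $Z_\e$ into the sets $Z_\e^\la$.

\begin{proof}[Proof of {\rm(a)} and {\rm(b)}]
Let $\la>0$, and let $\rho$ be as in \eqref{rho}. By \eqref{nec}, the set $\rho^{-1}Z_\e^\la$ approaches $S_\la$. Conversely, for small $\e$, the points of $Z_\e$ with $x/\rho$ in a small fixed neighbourhood of $S_\la$ belong to $Z_\e^\la$. Define
\[
F_t(y)=\rho^{-2}\big(\Rb_\e(\rho y)-\Rb(0)\big).
\]
We have $\e=t^{2N-2}$, $\rho=ct^{N-2}$ and $s=t^N/(c|y|)$, with $c>0$ constant. By \eqref{W}, $F_t(y)$ extends analytically in $(t,y)$ to a neighbourhood of $\{0\}\times\Sp$, and
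\[
F_0(y)=\tfrac12Ay\cdot y+\frac\la{2N-4}|y|^{4-2N}.
\]
Each $\theta\in S_\la$ is a critical point of $F_0$, with Hessian $A-\la I+(2N-2)\la\,\theta\otimes\theta$. This matrix is invertible on $\R\theta\oplus X_\la^\perp$, where it has $i_\la$ negative eigenvalues.

Write points near $S_\la$ as $y=\sigma\theta+z$, with $\sigma$ near $1$, $\theta\in S_\la$ and $z\in X_\la^\perp$ small. By the analytic implicit function theorem, the equations $\pa_\sigma F_t=0$, $\nabla_zF_t=0$ have a unique solution $(\sigma,z)(t,\theta)$ near $(1,0)$. Set
\[
\Psi_\la(t,\theta)=F_t\big(\sigma(t,\theta)\theta+z(t,\theta)\big).
\]
The critical points of $F_t$ near $S_\la$ correspond to those of $\Psi_\la(t,\cdot)$. At such a point, the Hessian of $\Psi_\la(t,\cdot)$ is the Schur complement of the $(\sigma,z)$ block in the Hessian of $F_t$. This gives the statement on nullity and index.

A function on $S_\la$ has at least two critical points, and exactly two if $\dim X_\la=1$. If $\Om=-\Om$, then $\Psi_\la(t,\cdot)$ is even. The Lusternik--Schnirelmann theorem on projective space then gives at least $\dim X_\la$ antipodal pairs. This proves (a).

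If all $\psi_j$ are constant, every $\theta$ is critical. If $\psi_j$ is the first non-constant coefficient, then $t^{-j}(\Psi_\la(t,\cdot)-\sum_{i<j}\psi_it^i)\to\psi_j$ in $C^2(S_\la)$. This gives the count when $\psi_j$ is Morse.

It remains to identify $\psi$. Both $\rho^N$ and $s^2=O(t^{2N})$ are $o(\rho^2)$. So \eqref{W} and \eqref{Phi} give, in $C^2$ near $\Sp$,
\[
F_t(y)=\tfrac12Ay\cdot y+\kappa_t(|y|)+\rho R_3(y)+\rho^2R_4(y)+o(\rho^2),
\]
where $\kappa_t$ is a function of one variable with $\kappa_t=\kappa_0+O(\rho)$. For the sum of the first two terms, the stationary point in $(\sigma,z)$ is $(\sigma_t,0)$, with $\sigma_t=1+O(\rho)$. Neither this point nor the stationary value depends on $\theta$.

A perturbation of size $\delta$ in $C^2$ changes a non-degenerate stationary value by the value of the perturbation at the old point, up to $O(\delta^2)$. Therefore, with $C(t)$ independent of $\theta$,
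\[
\Psi_\la=C(t)+\rho R_3(\theta)+O(\rho^2),\qquad\text{and}\qquad
\Psi_\la=C(t)+\rho^2R_4(\theta)+o(\rho^2)\ \text{ if }R_3\equiv0 .
\]
Since $R_3$ is odd, it is non-constant on $S_\la$ unless it vanishes there. This proves (b).
\end{proof}

\begin{proof}[Proof of {\rm(c)}]
By the Morse lemma with parameters, there are coordinates $\xi=(y,z)\in X_0\times X_0^\perp$, with $x=\xi+O(|\xi|^2)$, in which
\[
\Rb=\Rb(0)+\tfrac12Az\cdot z+R^0(y).
\]
Estimate \eqref{W2} remains true with $\xi$ in place of $x$. On $Z_\e^0$ we have $\Lambda=\Lambda(\xi)\to0$ and
\[
Az=\Lambda\big(z+o(|\xi|)\big),\qquad\nabla R^0(y)=\Lambda\big(y+o(|\xi|)\big).
\]
The first equation gives $z=o(|\xi|)$. The second then gives $|\nabla R^0(y)|\sim\Lambda|\xi|>0$. So $Z_\e^0$ is empty if $R^0\equiv0$.

Otherwise $|\nabla R^0(y)|$ is comparable to $|y|^{\ell-1}$, because $\nabla Q\neq0$ on $S_0$. Hence on $Z_\e^0$ the norm $|\xi|$ is comparable to $\rho=(2(N-2)\mu)^{1/(2N+\ell-4)}$. Conversely, critical points at this scale have $\Lambda\to0$. By \eqref{W2}, in $C^1_{\rm loc}(\R^N\setminus\{0\})$,
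\[
\big(\rho^{1-\ell}\nabla_y\Rb_\e,\ \rho^{-1}\nabla_z\Rb_\e\big)(\rho\xi)\to\big(\nabla Q(y)-|\xi|^{2-2N}y,\ Az\big).
\]
The zeros of the limit are the points $(y,0)$ with $y$ critical for $Q(y)+|y|^{4-2N}/(2N-4)$. Thus $y=\sigma\theta$, where $\theta$ is critical for $Q|_{S_0}$ and $\ell Q(\theta)\sigma^{2N+\ell-4}=1$.

In polar coordinates the Hessian at such a point is block diagonal. Its radial entry is positive, and its angular block is $\sigma^\ell$ times the Hessian of $Q|_{S_0}$. So the zeros are non-degenerate and finite in number, and the claim follows from the $C^1$ convergence.
\end{proof}

\section{Critical hypersurfaces. Proof of Theorem \ref{T1}}\label{s6}

We say that a set \emph{separates} in $\Om_\e$ if it meets every path in $\R^N$ from $\overline B_\e$ to $\pa\Om$. Let $I$ be the set of $\e\in(0,d)$ for which some component of the critical set of $\Rb_\e$ is a separating hypersurface.

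\begin{prop}\label{Prig}
If $I$ contains an interval $(0,\e_0)$, then $\Om=B_d$.
\end{prop}

\begin{proof}
\emph{Step 1: $I=(0,d)$.}
Let $\e_*=\sup\{a:(0,a)\subset I\}$, and suppose that $\e_*<d$. Take $\e_j\uparrow\e_*$ and corresponding hypersurfaces $\Sigma_j$. By Lemma \ref{A2}, for large $j$ they stay in a compact subset of $\Om_{\e_*}$. A subsequence converges in the Hausdorff sense to a compact connected set of critical points of $\Rb_{\e_*}$, and this set separates. An analytic set of dimension at most $N-2$ does not disconnect $\R^N$. By Lemma \ref{A3}, the limit therefore lies in a separating critical hypersurface $\Sigma$, with unit normal $\nu$, on which $\pa^2_{\nu\nu}\Rb_{\e_*}>0$.

Use coordinates $x=p+\tau\nu(p)$, $p\in\Sigma$, in a thin tubular neighbourhood of $\Sigma$. For $\e$ near $\e_*$, the equation $\pa_\tau\Rb_\e=0$ defines a graph
\[
\Sigma(\e)=\{p+\tau(\e,p)\nu(p):p\in\Sigma\},
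\]
and $\tau$ is analytic by Proposition \ref{Pex}. This graph contains all critical points of $\Rb_\e$ in the neighbourhood. So $\Sigma_j\subset\Sigma(\e_j)$ for large $j$. The two sets are equal, since both are compact connected hypersurfaces without boundary.

For each $p$, the analytic function $\e\mapsto\nabla\Rb_\e(p+\tau(\e,p)\nu(p))$ thus vanishes at all these $\e_j$, hence identically. So $\Sigma(\e)$ is a critical hypersurface for every $\e$ near $\e_*$. It separates, being a small normal graph over $\Sigma$. This contradicts the definition of $\e_*$.

\smallskip\noindent\emph{Step 2: the limit $\e\uparrow d$.}
For each $\e$ choose a separating critical hypersurface $\Sigma_\e$, and let $c(\e)$ be the constant value of $\Rb_\e$ on it. Let $q\in\pa\Om$ satisfy $|q|=d$. Then $\Sigma_\e$ meets the segment from $\e q/d$ to $q$. Since $\Rb_\e\ge\Rb$ and $\Rb\to\infty$ at $\pa\Om$, we get $c(\e)\to\infty$ as $\e\uparrow d$.

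Suppose that $\Om\ne B_d$. As $\Om$ is connected, there is a unit vector $e$ with $de\in\Om$. Let $d'>d$ be the first number with $d'e\in\pa\Om$. Then $\Sigma_\e$ contains a point $\tau_\e e$ with $\e<\tau_\e<d'$.

At $\e e$, and at the points of $\pa\Om$ near $d'e$, the domain $\Om_\e$ has interior and exterior tangent balls whose radius does not depend on $\e$ near $d$. By Lemma \ref{A2}, $\e+\delta\le\tau_\e\le d'-\delta$ for a fixed $\delta>0$. Hence $B(\tau_\e e,\delta')\subset\Om_\e$ for a fixed $\delta'>0$. By domain monotonicity, $c(\e)\le\Gamma(\delta')$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The first statement is Proposition \ref{Pshr}, once we know that $Z_\e\ne\emptyset$. If $\nabla\Rb(0)\ne0$, then $n(\Om,0)=1$ by (A).

Let $\nabla\Rb(0)=0$. If $\Om$ is a ball centred at $0$, the minimum points of the radial function $\Rb_\e$ give $n(\Om,0)=\infty$. Assume from now on that it is not. For $N\ge3$ we have $n(\Om,0)\ge2$ by Theorem \ref{T4}(a).

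For $N=2$, the Hessian of $\Rb$ in the coordinate $w$ has positive trace. If its eigenvalues are distinct, there are two simple ascending branches, tangent to the eigenspace of the larger one. If they are equal, all branches are ascending. At least two then have odd multiplicity, because $T(r,\cdot)$ has mean zero. In both cases $n(\Om,0)\ge2$ by Theorem \ref{T3}.

Statement (ii) is Proposition \ref{Pfin}, and it implies (i) for $N=2$. Let $N\ge3$, and suppose that $\dim Z_{\e_j}=N-1$ for a sequence $\e_j\to0$. Then $\nabla\Rb(0)=0$ by (A). By Lemma \ref{A3}, $Z_{\e_j}$ contains a hypersurface enclosing the hole, so it meets every ray from the origin. By \eqref{nec}, every unit vector is an eigenvector of $A$. Thus $A=\la I$ with $\la>0$, and $S_\la=\Sp$.

In the reduction of Section \ref{s5} we now have $y=\sigma\theta$. So every $\theta$ is critical for $\Psi_\la(t_j,\cdot)$, where $t_j=\e_j^{1/(2N-2)}\to0$. By analyticity in $t$, we get $\nabla_\theta\Psi_\la\equiv0$. Hence $Z_\e$ is a radial graph over $\Sp$ for all small $\e$. Proposition \ref{Prig} gives $\Om=B_d$, a contradiction.
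\end{proof}

\section{Examples. Proof of Theorem \ref{T5}}\label{s7}

We first note that the values in Theorem \ref{T2}, namely $1$, $3$ and all positive even numbers, all occur. The maps below are univalent on the closed unit disc, with non-vanishing derivative.
\begin{itemize}
\item $f=w+bw^{k+1}$ with $b\ne0$ small has convex image. It gives $n=1$ for $k=1$ and $n=2k$ for $k\ge2$.
\item $f=w/(1-bw^2)$ with $\frac13<b<1$ gives $n=2$.
\item $f=w/(1-w^2/3)+\tau w^4$ with $\tau\ne0$ real and small gives $n=3$. Indeed the two real half-axes are the branches with $\pa_\theta^2\Rb>0$. On them $\Rb-\Rb(0)=-4\tau w^3+O(w^4)$, so exactly one is ascending.
\end{itemize}

Now let $N\ge3$. Let $\mathcal P$ be the space of polynomials of degree at most $3$, and let $j(u)\in\mathcal P$ be the Taylor polynomial of $u$ at $0$.

\begin{lem}\label{Lspan}
For large $L$, the polynomials $p_z=j\big(G_{B_L}(\cdot,z)^2\big)$, $1<|z|<2$, span $\mathcal P$.
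\end{lem}

\begin{proof}
As $L\to\infty$, $p_z\to j(|\cdot-z|^{4-2N})$, so it suffices to show that these limits span. If they do not, some non-zero polynomial $p$ satisfies $p(\pa)|z|^{4-2N}=0$ for $1<|z|<2$, and hence for all $z\ne0$. By scaling we may take $p$ homogeneous. Write $p(\xi)=\sum_i|\xi|^{2i}Y_i(\xi)$, with the $Y_i$ homogeneous and harmonic of distinct degrees. For $Y$ homogeneous and harmonic of degree $l$,
\[
\Delta|z|^{-a}=a(a+2-N)|z|^{-a-2},\qquad Y(\pa)|z|^{-a}=(-1)^la(a+2)\cdots(a+2l-2)\,Y(z)|z|^{-a-2l}.
\]
None of these constants vanishes for $a\ge2N-4>N-2$. So a combination of the $Y_i$ with non-zero coefficients vanishes on $\Sp$. This forces $p=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Fix $L>3$ as in Lemma \ref{Lspan}, and write $\mathcal G=G_{B_L}$. The polynomial $\bar p=\int_{1<|z|<2}p_z\,dz$ is radial. It lies in the interior of the convex cone generated by the $p_z$. Indeed, otherwise some non-zero linear functional would be non-negative on every $p_z$ and non-positive on $\bar p$, and so it would vanish on every $p_z$.

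For small $\beta_0>0$, the polynomial $p^*=\bar p+\beta_0(\frac12A_0x\cdot x+C)$ is also in the interior. Subtracting from $p^*$ a small multiple of the sum of a basis chosen among the $p_z$, we see that
\[
p^*=\sum_ic_i^*p_{z_i},
\]
where the $z_i$ are finitely many distinct points, all $c_i^*>0$, and the $p_{z_i}$ span $\mathcal P$.

For $c$ near $c^*$ and small $\eta>0$, let
\[
D=B_L\setminus\bigcup_i\overline{B\big(z_i,(\eta c_i)^{1/(N-2)}\big)} .
\]
For $x$ near $0$ consider
\[
U(x,y)=\mathcal G(x,y)-G_D(x,y)-\eta\sum_ic_i\,\mathcal G(x,z_i)\mathcal G(y,z_i).
\]
This function is harmonic in $y\in D$ and vanishes on $\pa B_L$. On the boundary of the $i$-th hole we have $\eta c_i\mathcal G(y,z_i)=1+O(\eta)$, so $U=O(\eta^{1/(N-2)})$ there. The maximum principle gives
\[
|U|\le C\eta^{1/(N-2)}\sum_i\eta c_i\mathcal G(y,z_i).
\]
Thus $U=o(\eta)$ for $x,y$ near $0$. The same holds for its derivatives, since $U$ is harmonic in $(x,y)$. Hence, uniformly for $c$ near $c^*$,
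\[
\eta^{-1}j(\Rb_D-\Rb_{B_L})=\sum_ic_ip_{z_i}+o(1).
\]
The left side is continuous in $c$, and the linear map on the right is onto $\mathcal P$. By Brouwer's theorem, for small $\eta$ there is $c$ for which the left side equals $p^*$. The function $\Rb_{B_L}$ is radial with positive definite Hessian at $0$. So $\Om=D$ has the required properties, with $\beta=\eta\beta_0$.

For the last statements we apply Theorem \ref{T4}(b). First take $C=(e\cdot x)|x|^2$, where $e$ has a non-zero component in each eigenspace of $A_0$. On each $S_\la$ this is a height function, which is Morse with two critical points.

Next take $A_0=0$ and $C=\sum_ix_i^3$. The critical points on $\Sp$ solve $3x_i^2=\kappa x_i$ for all $i$, with a multiplier $\kappa\ne0$. They are the $2(2^N-1)$ unit vectors whose non-zero coordinates are all equal. The Hessian is the restriction to $x^\perp$ of $\operatorname{diag}(6x_i-\kappa)$. This matrix has entries $\pm\kappa$ and has $x$ as an eigenvector, so the restriction is non-degenerate.
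\end{proof}

\appendix
\section{Some general properties of the Robin function}

Here $D\subset\R^N$ is a smooth bounded domain. The function $\Rb_D$ is real analytic, and it decreases when $D$ increases. Comparison with the exterior of a tangent ball shows that $\Rb_D\to\infty$ at $\pa D$. The first lemma is classical, and the dichotomy in the third is familiar for the torsion function (compare \cite{lr}).

\begin{lem}\label{A1}
$\Delta\Rb_D>0$ in $D$.
\end{lem}

\begin{proof}
We have $\Delta\Rb_D(y)=2\sum_i\pa_{x_i}\pa_{y_i}H_D(y,y)$. Let $v=\pa_{y_i}H_D(\cdot,y)$ and $u=\pa_{y_i}\Gamma(\cdot-y)$, which agree on $\pa D$. Let $-\Delta\Gamma=c_N\delta_0$, so that $c_N>0$. Differentiating Green's representation formula for the harmonic function $v$ gives
\[
c_N\pa_iv(y)=\int_{\pa D}(u\,\pa_\nu v-v\,\pa_\nu u)=\int_D|\nabla v|^2+\int_{\R^N\setminus D}|\nabla u|^2>0.\qedhere
\]
\end{proof}

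\begin{lem}\label{A2}
There is $\delta_N>0$, depending only on $N$, with the following property. Let $q\in\pa D$, $|e|=1$ and $a>0$. If $B(q+ae,a)\subset D$ and $B(q-ae,a)\cap D=\emptyset$, then $\nabla\Rb_D(q+\tau e)\ne0$ for $0<\tau\le\delta_Na$.
\end{lem}

\begin{proof}
Suppose not. After rigid motions and dilations we obtain domains $D_j$ with $q=0$, $e=e_N$, $a_j\to\infty$ and $\nabla\Rb_{D_j}(e_N)=0$. The function $H_{D_j}$ lies between the regular parts for $B(a_je_N,a_j)$ and for the exterior of $B(-a_je_N,a_j)$. By their explicit formulas, both converge locally uniformly to the regular part for the half-space. So does $H_{D_j}$, with all derivatives. But the Robin function $\Gamma(2x_N)$ of the half-space has no critical points.
\end{proof}

\begin{lem}\label{A3}
The critical set of $\Rb_D$ is compact and has finitely many components. Each component is either an analytic set of dimension at most $N-2$, or a compact analytic hypersurface without boundary. In the second case $\pa^2_{\nu\nu}\Rb_D>0$ on it, and it encloses a component of $\R^N\setminus D$.
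\end{lem}

\begin{proof}
The critical set $X$ is analytic, and it is compact by Lemma \ref{A2}. So it has finitely many components. Given $x_0\in X$, Lemma \ref{A1} provides $e$ with $\pa^2_{ee}\Rb_D(x_0)>0$. Near $x_0$, the set $X$ is contained in the connected analytic hypersurface $\{\pa_e\Rb_D=0\}$. It either fills this hypersurface or has dimension at most $N-2$ there. Both alternatives are open conditions on $x_0\in X$, so the same one holds throughout each component.

On a critical hypersurface the Hessian vanishes in the tangent directions, so $\pa^2_{\nu\nu}\Rb_D=\Delta\Rb_D>0$. If the region $U$ that it encloses were contained in $D$, the divergence theorem would give $\int_U\Delta\Rb_D=0$, contrary to Lemma \ref{A1}.
\end{proof}

\end{document}
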